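\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ball}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\cstu}{\mathrm C^*_u}
\newcommand{\cstql}{\mathrm C^*_{ql}}
\newcommand{\roeq}{\mathrm Q^*_u}
\newcommand{\qlq}{\mathrm Q^*_{ql}}
\newcommand{\cstar}{$\mathrm C^*$}
\newcommand{\OCA}{\mathrm{OCA_T}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\DeclareMathOperator{\Ad}{Ad}
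\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{OCAT}{$\OCA$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Bijective rigidity of uniform Roe coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, under Todor\v cevi\'c's Open Colouring Axiom, two countable metric spaces have isomorphic uniform Roe coronas if and only if they have bijectively coarsely equivalent cofinite subsets. No geometric hypothesis is needed, not even local finiteness, and Martin's Axiom is not used. The statement is known to fail under the Continuum Hypothesis. In ZFC, we show that the uniform Roe algebra of any countable metric space determines the space up to bijective coarse equivalence. We also answer a question of Braga, Farah and Vignati by finding an automorphism of the uniform Roe corona of $\Z^2$ which fixes the diagonal and does not lift.
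\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{uniform Roe algebra} $\cstu(X)$ of a metric space $X$ is the \cstar-algebra generated by the bounded operators on $\ell_2(X)$ of finite propagation (see \S\ref{S:prelim} for definitions). The rigidity problem asks how much of the large scale geometry of $X$ this algebra retains. For uniformly locally finite (u.l.f.) spaces the answer is now known. Following work under additional geometric hypotheses \cite{SW,WW,BF}, it was proved in \cite{BBFKVW} that $\cstu(X)\cong\cstu(Y)$ implies coarse equivalence. Vignati \cite{Vi} improved the conclusion to bijective coarse equivalence, and Zhang \cite{Zh} extended this to u.l.f.\ coarse spaces. Without bounded geometry, Mart\'inez and Vigolo \cite{MV2} obtained coarse equivalence for proper spaces.

Braga, Farah and Vignati \cite{BFV} asked what survives when the compact operators are factored out. For a countable metric space $X$, the \emph{uniform Roe corona} and the \emph{quasi-local corona} are
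\[
\roeq(X)=\cstu(X)/\cK(\ell_2(X))\quad\text{and}\quad\qlq(X)=\cstql(X)/\cK(\ell_2(X)).
\]

\begin{problem}\label{Prob}\emph{\textbf{(Rigidity of Uniform Roe Coronas)}}
Suppose that $X$ and $Y$ are countable metric spaces with $\roeq(X)\cong\roeq(Y)$. Must they be coarsely equivalent? Must they have bijectively coarsely equivalent cofinite subsets?
\end{problem}

The first question is \cite[Problem~1.3]{BFV}. The second asks for the strongest possible conclusion, since that conclusion implies $\roeq(X)\cong\roeq(Y)$. Neither has a positive answer in ZFC: Brian and Farah \cite[Theorem~B]{BrF} showed that under the Continuum Hypothesis there are u.l.f.\ spaces which have isomorphic coronas and are not coarsely equivalent.

The known positive results assume the Open Colouring Axiom $\OCA$ together with Martin's Axiom $\MA$, and they concern u.l.f.\ spaces. The first question was answered in \cite[Corollary~1.8]{BFV} under a condition on ghost projections, and this condition was removed in \cite[Theorem~1.5]{BBFKVW}. The second was answered in \cite[Corollary~1.10]{BFV} for spaces with property~A. Our main result answers both questions for all countable metric spaces, from $\OCA$ alone.

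\begin{theorem}\label{T:main}
Assume $\OCA$. For countable metric spaces $X$ and $Y$ the following are equivalent.
\begin{enumerate}
\item $\roeq(X)\cong\roeq(Y)$.
\item $\qlq(X)\cong\qlq(Y)$.
\item Some cofinite $X'\subseteq X$ and $Y'\subseteq Y$ are bijectively coarsely equivalent.
\end{enumerate}
In particular, each of these conditions implies that $X$ and $Y$ are coarsely equivalent.
\end{theorem}

The proof has a set-theoretic half and a geometric half. They are connected by the following notions, of which the first comes from \cite{BFV}.

\begin{definition}
A \cstar-algebra $A$ is \emph{admissible} on a countable set $X$ if
\[
\ell_\infty(X)+\cK(\ell_2(X))\subseteq A\subseteq\cB(\ell_2(X)).
\]
Let $A$ and $B$ be admissible on $X$ and $Y$, let $\pi$ denote the quotient map modulo the compact operators, and let $\Lambda\colon A/\cK\to B/\cK$ be an isomorphism.
\begin{enumerate}
\item $\Lambda$ is \emph{liftable on the diagonal} if there is a strongly continuous $^*$-homomorphism $\Phi\colon\ell_\infty(X)\to B$ with $\Lambda(\pi(f))=\pi(\Phi(f))$ for all $f\in\ell_\infty(X)$.
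\item $\Lambda$ is \emph{spatial on the diagonal} if one can take $\Phi(f)=VfV^*$ for a unitary $V\colon\ell_2(X')\to\ell_2(Y')$, where $X'\subseteq X$ and $Y'\subseteq Y$ are cofinite.
\end{enumerate}
\end{definition}

The set-theoretic half involves no metric. It is proved in \S\ref{S:global}.

\begin{theorem}\label{T:lift}
Assume $\OCA$. If $A$ and $B$ are admissible on countable sets, then every isomorphism $A/\cK\to B/\cK$ is spatial on the diagonal.
\end{theorem}

For uniform Roe coronas, liftability on the diagonal was deduced from $\OCA+\MA$ in \cite[Theorem~1.5]{BFV}, by way of the lifting theorem of McKenney and Vignati \cite{McV}. The case $A=B=\ell_\infty+\cK$ of Theorem~\ref{T:lift} is the theorem of De Bondt, Farah and Vignati \cite{DFV} that $\OCA$ makes all automorphisms of $\cP(\N)/\mathrm{Fin}$ trivial. We do not use either result.

The geometric half is a theorem of ZFC. It is proved in \S\ref{S:geom}.

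\begin{theorem}\label{T:ZFC}
Let $X$ and $Y$ be countable metric spaces, and let $A$ and $B$ be \cstar-algebras with $\cstu(X)\subseteq A\subseteq\cstql(X)$ and $\cstu(Y)\subseteq B\subseteq\cstql(Y)$. If some isomorphism $A/\cK\to B/\cK$ is liftable on the diagonal, then $X$ and $Y$ have bijectively coarsely equivalent cofinite subsets.
\end{theorem}

The same argument removes uniform local finiteness from Vignati's theorem \cite{Vi}.

\begin{corollary}\label{C:algebra}
Countable metric spaces $X$ and $Y$ are bijectively coarsely equivalent if and only if $\cstu(X)\cong\cstu(Y)$.
\end{corollary}

One may hope that the isomorphism of coronas itself lifts to an isomorphism $\cstu(X')\to\cstu(Y')$ for some cofinite subsets. For a class of u.l.f.\ spaces containing $\Z^2$, and isomorphisms which together with their inverses are liftable on the diagonal, this is \cite[Question~9.2]{BFV}. The answer is negative, and the only obstruction comes from automorphisms that fix the diagonal.

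\begin{theorem}\label{T:structure}
\begin{enumerate}
\item Let $X$ and $Y$ be u.l.f., and suppose that an isomorphism $\Lambda\colon\roeq(X)\to\roeq(Y)$ is liftable on the diagonal. Then $\Lambda=\Lambda_0\circ\alpha$, where $\Lambda_0$ lifts to an isomorphism $\cstu(X')\to\cstu(Y')$ for some cofinite $X'$ and $Y'$, and $\alpha$ is an automorphism of $\roeq(X)$ fixing $\ell_\infty(X)/c_0(X)$ pointwise.
\item Some automorphism of $\roeq(\Z^2)$ fixes $\ell_\infty(\Z^2)/c_0(\Z^2)$ pointwise and does not lift to an isomorphism $\cstu(X')\to\cstu(Y')$ for any cofinite $X',Y'\subseteq\Z^2$.
\end{enumerate}
\end{theorem}

For u.l.f.\ spaces, Theorem~\ref{T:structure}(1) and \cite{Vi} give a second route from a lift on the diagonal to a bijective coarse equivalence. That route is not available for general spaces, where $\cstu(X)$ need not be generated by partial translations.

After the preliminaries of \S\ref{S:prelim}, we show in \S\ref{S:definable} that definable homomorphisms have lifts, and that lifts of isomorphisms have multiplicity one. In \S\ref{S:local} we use $\OCA$ to find lifts on many subsets of $X$. These are assembled in \S\ref{S:global}. In place of Martin's Axiom, this step uses a random subset of $X$ to test whether two local lifts agree. Theorems~\ref{T:main} and~\ref{T:ZFC} are proved in \S\ref{S:geom}, and Theorem~\ref{T:structure} in \S\ref{S:nonlift}.

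\section{Preliminaries}\label{S:prelim}

\subsection{Operators}
Throughout, $X$ and $Y$ are countably infinite, and Hilbert spaces are separable. We write $\cQ(H)=\cB(H)/\cK(H)$ and $\|a\|_e=\|\pi(a)\|$, and $a\equiv b$ means that $a-b$ is compact. The closed unit ball of $\cB(H)$ is denoted by $\Ball$. Unless the strong topology is specified, it carries the weak operator topology, in which it is compact and metrizable. The norm is lower semicontinuous in both topologies. Strong continuity of a linear map refers to bounded sets.

The canonical basis of $\ell_2(X)$ is $(\delta_x)_{x\in X}$. The matrix unit $e_{xx'}$ sends $\delta_{x'}$ to $\delta_x$, and $\chi_E$ is the projection onto $\ell_2(E)$. Operators defined on a subspace are extended by zero. If $k$ is compact and a bounded sequence $(a_n)$ tends strongly to $0$, then $\|a_nk\|\to0$. Hence for $a\in\cB(\ell_2(X))$ we have
\[
\|a\|_e=\inf_Z\|a\chi_{X\setminus Z}\|=\inf_Z\|\chi_{X\setminus Z}a\chi_{X\setminus Z}\|,
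\]
where $Z$ ranges over finite sets. In particular the essential norm is a Borel function. By the Johnson--Parrott theorem \cite{JP}, $\ell_\infty(X)/c_0(X)$ is a maximal abelian subalgebra of $\cQ(\ell_2(X))$.

\subsection{Coarse geometry}
Let $(X,d)$ be a metric space. Write $N_r(E)$ for the set of $x$ such that $d(x,x')\le r$ for some $x'\in E$, and $N_r(x)=N_r(\{x\})$. The space is \emph{u.l.f.} if $\sup_x|N_r(x)|<\infty$ for all $r$. A map $f$ between metric spaces is \emph{coarse} if $\sup\{d(f(x),f(x')):d(x,x')\le r\}<\infty$ for all $r$. Two maps are \emph{close} if their distance is bounded. Spaces $X$ and $Y$ are \emph{coarsely equivalent} if there are coarse maps $f\colon X\to Y$ and $g\colon Y\to X$ with both composites close to the identity. They are \emph{bijectively coarsely equivalent} if moreover one can take $f$ bijective and $g=f^{-1}$.

Sets $E$ and $E'$ are \emph{$r$-separated} if $d(x,x')>r$ for all $x\in E$ and $x'\in E'$. An operator $a$ on $\ell_2(X)$ is \emph{$(\eps,r)$-quasi-local} if $\|\chi_Ea\chi_{E'}\|\le\eps$ for all $r$-separated $E$ and $E'$. This is a weakly closed condition. The operator has \emph{propagation at most $r$} if it is $(0,r)$-quasi-local. It is \emph{quasi-local} if for every $\eps>0$ it is $(\eps,r)$-quasi-local for some $r$. The quasi-local operators form a \cstar-algebra $\cstql(X)$, which includes the norm closure $\cstu(X)$ of the operators of finite propagation. Both algebras are admissible.

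A \emph{partial translation} is an operator of finite propagation of the form $\sum_{(x,x')\in G}e_{xx'}$, where $G$ is the graph of a partial injection of $X$. All $\chi_E$ and all $e_{xx'}$ are partial translations.

\subsection{Set theory}
A \emph{graph} on a space $\cX$ is a symmetric irreflexive subset of $\cX^2$. A subset of $\cX$ is a \emph{clique} if any two distinct members are adjacent, and it is \emph{independent} if no two are. The following axiom is due to Todor\v cevi\'c \cite{To}, and is consistent relative to ZFC.

\begin{OCAT}
An open graph on a separable metrizable space $\cX$ either has an uncountable clique, or else $\cX$ is a countable union of independent sets.
\end{OCAT}

We regard $\cP(X)$ as a compact metrizable group under symmetric difference $\sd$, with Haar probability measure $\mu$. Analytic sets have the Baire property and are closed under countable intersections. We need two further facts about an analytic subset $\cG$ of a product $\cX\times\cY$ of Polish spaces.
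\begin{itemize}
\item (Jankov--von Neumann; \cite[18.1 and 21.10]{Ke}.) If all vertical sections of $\cG$ are nonempty, then $\cG$ includes the graph of a universally measurable function $\cX\to\cY$.
\item (Novikov; \cite[29.22]{Ke}.) The set of $x$ for which the vertical section $\cG_x$ is comeager is analytic.
\end{itemize}

\subsection{Lifts and definable sets}\label{SS:lifts}
Let $\Theta\colon\ell_\infty(X)\to\cQ(H)$ be a $^*$-homomorphism vanishing on $c_0(X)$. For each $S\subseteq X$ fix a projection $P_S\in\cB(H)$ with $\pi(P_S)=\Theta(\chi_S)$, and let
\[
\Gamma_S=\{(T,b)\in\cP(S)\times\Ball:b\equiv P_T\}.
\]

\begin{definition}
\begin{enumerate}
\item A \emph{lift of $\Theta$ on $S$} is a strongly continuous $^*$-homomorphism $\Phi\colon\ell_\infty(X)\to\cB(H)$ with $\pi(\Phi(f))=\Theta(f\chi_S)$ for all $f$. It is \emph{thin} if every $\Phi(e_{xx})$ has rank at most $1$.
\item The set $S$ is \emph{$\eps$-definable} if there is an analytic set $\cG\subseteq\cP(S)\times\Ball$ such that $\Gamma_S\subseteq\cG$ and $\|b-P_T\|_e\le\eps$ for all $(T,b)\in\cG$.
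\end{enumerate}
\end{definition}

For any lift $\Phi$, the projections $\Phi(e_{xx})$ are compact and hence of finite rank. If $S$ is $\eps$-definable and $S'\setminus S$ is finite, then $S'$ is $\eps$-definable, as witnessed by the set of $(T,b)\in\cP(S')\times\Ball$ with $(T\cap S,b)\in\cG$.

\section{From definability to lifts}\label{S:definable}

The results of this section hold in ZFC. Definable lifts are usually turned into algebraic ones by means of Ulam stability, as in \cite{Fa,McV}. We use instead a dilation to the regular representation, in the spirit of \cite{DOT}.

\begin{proposition}\label{P:average}
Let $\Theta$ be as in \S\ref{SS:lifts}. If $S$ is $\eps$-definable for every $\eps>0$, then $\Theta$ has a lift on $S$.
\end{proposition}

\begin{proof}
The set $\Gamma_S$ is a countable intersection of analytic sets. So there is a $\mu$-measurable $F\colon\cP(S)\to\Ball$ with $F(T)\equiv P_T$ for all $T$. Let $p=P_S$ and $G(T)=p-2F(T)$. Then
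\[
G(T\sd T')\equiv G(T')G(T),\qquad G(T)^*\equiv G(T),\qquad G(\emptyset)\equiv p.
\]
If $c$ is a bounded weakly measurable function on $\cP(S)$ whose values are compact operators, then $\int c\,d\mu$ is compact, and so is the operator $\xi\mapsto c(\cdot)\xi$ with values in the vector-valued $L^2$-space. Indeed, by dominated convergence both send weakly null sequences to norm null sequences.

Let $\lambda$ be the representation of $\cP(S)$ on $\tilde H=L^2(\cP(S),\mu;H)$ by translations. Define $W\colon H\to\tilde H$ by $(W\xi)(T')=G(T')\xi$. The preceding observation gives
\[
W^*W\equiv p\quad\text{and}\quad\lambda(T)W\equiv WG(T)\quad\text{for all }T.
\]
In particular $W\equiv Wp$. It follows that $(WW^*)^2\equiv WW^*$ and that $\lambda(T)WW^*\lambda(T)\equiv WW^*$. By the same observation, the positive operator $\int\lambda(T)WW^*\lambda(T)\,d\mu(T)$ is a compact perturbation of $WW^*$. It commutes with $\lambda$. Its spectral projection $q$ for $[1/2,\infty)$ therefore commutes with $\lambda$ and satisfies $q\equiv WW^*$.

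Decompose $q=\sum_\alpha q_\alpha$ according to the characters of $\cP(S)$. Thus $\alpha$ ranges over finite subsets of $S$, and $\lambda(T)q_\alpha=(-1)^{|\alpha\cap T|}q_\alpha$. Put
\[
r(T)=\tfrac12(q-\lambda(T)q)=\sum\{q_\alpha:|\alpha\cap T|\text{ is odd}\}.
\]
Then $r(T)\equiv WF(T)W^*$. Consequently $r(\{x\})$ is compact for every $x\in S$, we have $r(S)\equiv q$, and $r(T)r(T')$ is compact whenever $T\cap T'=\emptyset$. By the first two facts, every $q_\alpha$ has finite rank, and each $x$ lies in only finitely many $\alpha$ with $q_\alpha\ne0$.

Suppose that $q_\alpha\ne0$ for infinitely many $\alpha$ with $|\alpha|\ge2$. Choose pairwise disjoint such sets $\alpha_n$, and distinct points $x_n,x_n'\in\alpha_n$. For $T=\{x_n:n\in\N\}$ and $T'=\{x_n':n\in\N\}$ we get $r(T)r(T')\ge\sum_nq_{\alpha_n}$, contradicting the third fact. Hence $r(T)\equiv\sum_{x\in T}q_{\{x\}}$ for all $T\subseteq S$.

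Since $q-WW^*$ is compact, there is a cofinite $S'\subseteq S$ such that $q'=\sum_{x\in S'}q_{\{x\}}$ satisfies $\|q'-q'WW^*q'\|<1/2$. Let $U=W^*(q'WW^*q')^{-1/2}$, with the inverse taken on $q'\tilde H$. Then $U^*U=q'$ and $U\equiv W^*$. The formula
\[
\Phi(f)=U\Big(\sum_{x\in S'}f(x)q_{\{x\}}\Big)U^*
\]
defines a strongly continuous $^*$-homomorphism, and $\Phi(\chi_T)\equiv W^*r(T\cap S)W\equiv P_{T\cap S}$ for all $T\subseteq X$. As the projections span a dense subspace of $\ell_\infty(X)$, the map $\Phi$ is a lift on $S$.
\end{proof}

The next lemma was proved for uniform Roe coronas under a geometric hypothesis in \cite[Proposition~6.1]{BFV}.

\begin{lemma}\label{L:rank}
Let $A$ and $B$ be admissible on $X$ and $Y$, let $\Lambda\colon A/\cK\to B/\cK$ be an isomorphism, and let $\Phi$ be a lift of $\Lambda\circ\pi$ on $S$. Then $\Phi(e_{xx})$ has rank $1$ for all but finitely many $x\in S$. In particular, $\Lambda\circ\pi$ has a thin lift on $S$.
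\end{lemma}

\begin{proof}
Since $\Lambda$ is injective, the rank is $0$ for only finitely many $x\in S$.

Every subspace of $\ell_2(Y)$ of dimension at least $2$ contains an orthonormal pair $\xi,\eta$ with $\sum_y|\xi(y)\eta(y)|\ge1/2$. Indeed, if a given orthonormal pair fails, then the pair $(\xi\pm\eta)/\sqrt2$ works, because
\[
\tfrac12\sum_y|\xi(y)^2-\eta(y)^2|\ge\tfrac12\sum_y(|\xi(y)|-|\eta(y)|)^2=1-\sum_y|\xi(y)\eta(y)|.
\]
Suppose that $\Phi(e_{x_nx_n})$ has rank at least $2$ for distinct points $x_n\in S$, and choose such a pair $\xi_n,\eta_n$ in its range. The sequence $(\xi_n)$ is weakly null. Passing to a subsequence, we find disjoint finite $Y_n\subseteq Y$ with $\|\chi_{Y\setminus Y_n}\xi_n\|\le1/8$. Choose a contraction $g\in\ell_\infty(Y)$ with $g(y)\xi_n(y)\overline{\eta_n(y)}=|\xi_n(y)\eta_n(y)|$ for $y\in Y_n$. Then $|\langle g\xi_n,\eta_n\rangle|\ge1/4$ for all $n$.

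Take $a\in A$ with $\Lambda(\pi(a))=\pi(g)$. Passing to a further subsequence, we may assume that $\langle a\delta_{x_n},\delta_{x_n}\rangle$ converges to some $t\in\mathbb C$ and that $|\langle a\delta_{x_n},\delta_{x_m}\rangle|\le2^{-m-n}$ for $m\ne n$. With $T=\{x_n:n\in\N\}$ we have $\chi_Ta\chi_T\equiv t\chi_T$. Hence $k=\Phi(\chi_T)g\Phi(\chi_T)-t\Phi(\chi_T)$ is compact. But then $\langle g\xi_n,\eta_n\rangle=\langle k\xi_n,\eta_n\rangle\to0$, a contradiction.

Finally, $f\mapsto\Phi(f\chi_{S'})$ is a thin lift on $S$ for a suitable cofinite $S'\subseteq S$.
\end{proof}

\begin{corollary}\label{C:spatial}
Let $\Lambda$ be as in Lemma~\ref{L:rank}. If $\Lambda\circ\pi$ has a lift on $X$, then $\Lambda$ is spatial on the diagonal.
\end{corollary}

\begin{proof}
Lemma~\ref{L:rank} gives a cofinite $X'\subseteq X$ and an isometry $V_0\colon\ell_2(X')\to\ell_2(Y)$ with $\Lambda(\pi(f))=\pi(V_0fV_0^*)$ for $f\in\ell_\infty(X)$. Since $V_0V_0^*\equiv1$, the range of $V_0$ has finite codimension, say $n$. Remove $n$ points from $Y$ to obtain $Y'$. Some unitary $u\equiv1$ carries the range of $V_0$ onto $\ell_2(Y')$, and $V=uV_0$ is as required.
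\end{proof}

\section{Local lifts}\label{S:local}

In this section we prove the following.

\begin{proposition}\label{P:local}
Assume $\OCA$. Let $\Theta$ be as in \S\ref{SS:lifts}, and let $(I_k)$ be a sequence of disjoint nonempty finite subsets of $X$. Then $\Theta$ has a lift on the union of infinitely many of the $I_k$.
\end{proposition}

The proof is a streamlined form of an argument that goes back to Veli\v ckovi\'c \cite{Ve} and was adapted to the Calkin algebra by Farah \cite{Fa}; see also \cite{McV}. It requires a lemma, which will be used again in \S\ref{S:global}.

\begin{lemma}\label{L:clique}
Let $u\in\cB(H)$ be self-adjoint. Let $(P_i,Q_i)_{i\in I}$ be an uncountable family in which $P_i$ is a projection, $Q_i=P_iQ_iP_i$ is self-adjoint, and $Q_i\equiv P_iu$. Then for every $\eps>0$ there are $i\ne j$ with $\|Q_iP_j-P_iQ_j\|<\eps$.
\end{lemma}

\begin{proof}
Let $k_i=Q_i-P_iu$. Then $Q_j=uP_j+k_j^*$, so
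\[
Q_iP_j-P_iQ_j=k_iP_j-P_ik_j^*,
\]
and this vanishes for $j=i$. By separability there are an index $i$ and indices $j_n\ne i$ such that $P_{j_n}\to P_i$ strongly and $k_{j_n}\to k_i$ in norm. Since $k_i$ is compact, $k_iP_{j_n}-P_ik_{j_n}^*$ tends in norm to $k_iP_i-P_ik_i^*=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:local}]
Call the sets $I_k$ \emph{blocks}. It suffices to show, for each $\eps>0$, that some union of infinitely many blocks is $2\eps$-definable. For we can then apply this to successive subsequences with $\eps\to0$, diagonalize, and use Proposition~\ref{P:average}.

Fix $\eps>0$. For $T\subseteq S\subseteq X$ let $Q_{S,T}=P_SP_TP_S$, so that $Q_{S,T}\equiv P_T$.

\begin{claim}\label{Cl:closed}
There are a union $S$ of infinitely many blocks and closed sets $\cR_n\subseteq\cP(S)\times\Ball$, for $n\in\N$, such that
\begin{enumerate}
\item[(a)] for each $T\subseteq S$, the pair $(T,Q_{S,T})$ lies in some $\cR_n$, and
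\item[(b)] if $(T,b)$ and $(T,b')$ lie in $\cR_n$, then $\|b-b'\|\le2\eps$.
\end{enumerate}
\end{claim}

\begin{proof}
Reindex the blocks as $I_s$, for $s\in2^{<\N}$. Let $X_l=\bigcup_{|s|\le l}I_s$, and for $z\in2^\N$ let $A_z=\bigcup_lI_{z\rs l}$. Let $\cX$ be the set of triples $(z,S,T)$ with $T\subseteq S\subseteq A_z$. Give it the separable metrizable topology induced by the map
\[
(z,S,T)\mapsto(z,S,T,P_S,Q_{S,T}),
\]
with the strong topology in the last two coordinates. Declare $(z,S,T)$ and $(z',S',T')$ adjacent if
\[
z\ne z',\qquad T\cap S'=T'\cap S,\qquad\|Q_{S,T}P_{S'}-P_SQ_{S',T'}\|>\eps.
\]
Taking adjoints shows that this relation is symmetric. It is open, because on the set where $z\ne z'$ the intersection $A_z\cap A_{z'}$ is finite and locally constant.

Given a clique, let $T^*$ be the union of its third coordinates. Each member $(z,S,T)$ satisfies $T^*\cap S=T$, and so $Q_{S,T}\equiv P_SP_{T^*}$. By Lemma~\ref{L:clique} the clique is countable. Hence $\OCA$ gives $\cX=\bigcup_n\cX_n$ with each $\cX_n$ independent.

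Fix finite rank projections $q_l$ increasing strongly to $1$. For each $l\ge1$, total boundedness gives a finite $D_l\subseteq\cX$ with the following property. For all $n\le l$ and $(z,S,T)\in\cX_n$ there is $(z',S',T')\in D_l\cap\cX_n$ such that
\begin{equation}\label{E:net}
T'\cap X_l=T\cap X_l\quad\text{and}\quad\|q_l(P_{S'}-P_S)q_l\|\le1/l.
\end{equation}
Now fix $z\in2^\N$ which is not a first coordinate in any $D_l$. Choose $l_0<l_1<\cdots$ so that $z\rs l_{k+1}\ne z'\rs l_{k+1}$ for every first coordinate $z'$ in $D_{l_k}$, and fix $S=\bigcup_kI_{z\rs l_k}$. Then
\begin{equation}\label{E:gap}
S\cap S'\subseteq X_{l_k}\quad\text{for all }(z',S',T')\in D_{l_k}.
\end{equation}
Let $\cR_n$ be the closure of $\{(T,Q_{S,T}):(z,S,T)\in\cX_n\}$. Clearly (a) holds.

To prove (b), choose $(z,S,T_k)$ and $(z,S,T_k')$ in $\cX_n$ such that $T_k$ and $T_k'$ agree with $T$ on $X_{l_k}$, and $Q_{S,T_k}\to b$ and $Q_{S,T_k'}\to b'$ weakly. For $l_k\ge n$, let $(z_k,S_k,T_k'')\in D_{l_k}\cap\cX_n$ approximate $(z,S,T_k)$ as in \eqref{E:net}. By \eqref{E:gap},
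\[
T_k\cap S_k=T_k''\cap S=T_k'\cap S_k.
\]
As $\cX_n$ is independent, both $Q_{S,T_k}P_{S_k}$ and $Q_{S,T_k'}P_{S_k}$ are within $\eps$ of $P_SQ_{S_k,T_k''}$. Thus $\|(Q_{S,T_k}-Q_{S,T_k'})P_{S_k}\|\le2\eps$. The projections $P_{S_k}$ converge weakly to the projection $P_S$, and hence strongly. In the weak limit we obtain $\|b-b'\|=\|(b-b')P_S\|\le2\eps$.
\end{proof}

A \emph{cube} is a set of the form $\{T_0\cup T:T\subseteq U\}$, where $U\subseteq S$ is a union of infinitely many blocks and $T_0\subseteq S\setminus U$. The sets $M_n=\{T\subseteq S:(T,Q_{S,T})\in\cR_n\}$ cover $\cP(S)$. There are therefore an $n$ and a cube $C$ such that $M_n$ meets every cube included in $C$. Otherwise we could choose a decreasing sequence of cubes $C_n$ with $C_n\cap M_n=\emptyset$, and by compactness they would have a common point.

Let $T_0$ and $U$ define $C$, and split $U=U'\sqcup U''$ into two unions of infinitely many blocks. For $(T,b)\in\cP(U')\times\Ball$ let
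\[
M(T,b)=\{T''\subseteq U'':\text{there is $c$ with }(T_0\cup T\cup T'',c)\in\cR_n\text{ and }cP_{U'}\equiv b\}.
\]
The relation $T''\in M(T,b)$ is analytic. By Novikov's theorem, so is
\[
\cG=\{(T,b):M(T,b)\text{ is comeager in }\cP(U'')\}.
\]

\begin{claim}
$\Gamma_{U'}\subseteq\cG$.
\end{claim}

\begin{proof}
Suppose that $b\equiv P_T$. If $T_0\cup T\cup T''\in M_n$, then $c=Q_{S,T_0\cup T\cup T''}$ shows that $T''\in M(T,b)$. Hence $M(T,b)$ meets every cube in $\cP(U'')$.

If $M(T,b)$ is not comeager, then by the Baire property it is disjoint from a set $\bigcap_{j\ge0}O_j$, where $O_0$ is nonempty and open and the other $O_j$ are dense and open. Recursively choose disjoint finite unions of blocks $K_j\subseteq U''$ and sets $t_j\subseteq K_j$ such that $T''\cap K_j=t_j$ implies $T''\in O_j$, setting aside one unused block at each step. This is possible for $j\ge1$ because $O_j$ is dense and open and there are only finitely many possible traces of $T''$ on the blocks already considered. The blocks set aside give a cube inside $\bigcap_jO_j$, a contradiction.
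\end{proof}

If $(T,b)\in\cG$, then $M(T,b)$ and $M(T,P_T)$ are both comeager and so have a common element. The two corresponding operators $c$ are within $2\eps$ of each other, by Claim~\ref{Cl:closed}(b). Thus $\|b-P_T\|_e\le2\eps$, and $U'$ is $2\eps$-definable.
\end{proof}

\section{From local lifts to lifts}\label{S:global}

This section contains the proof of Theorem~\ref{T:lift}. We begin with a form of $\OCA$ for random graphs. Its proof uses Moore's device \cite{Mo} of adjoining an auxiliary sequence to each vertex, in the form used for the axiom $\mathrm{OCA}^{\#}$ in \cite{DFV}.

\begin{lemma}\label{L:random}
Assume $\OCA$. Let $\cX$ be separable and metrizable, and let $\Omega$ be a topological space with a Borel probability measure $\nu$. Let $O\subseteq\cX^2\times\Omega$ be open. Suppose that for each $\omega$ the set $\{(x,x'):(x,x',\omega)\in O\}$ is a graph without uncountable cliques. Then there are sets $\cX_n$ covering $\cX$ and numbers $\delta_n>0$ such that
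\[
\nu\{\omega:(x,x',\omega)\notin O\}\ge\delta_n\quad\text{for all }x,x'\in\cX_n.
\]
\end{lemma}

\begin{proof}
Fix a countable base for $\cX$. For basic sets $U$ and $U'$, let $C(U,U')$ be the largest open $C\subseteq\Omega$ with $U\times U'\times C\subseteq O$. Let $\Sigma$ be the countable discrete set of triples $(U,U',i)$ with $U,U'$ basic and $i\in\{0,1\}$. Fix numbers $\delta_\sigma>0$, for $\sigma\in\Sigma^{<\N}$, whose sum is less than $1$.

Define a graph on $\cX\times\Sigma^\N$ as follows. Suppose that $w\ne w'$, and let $\sigma$ be their longest common initial segment. Then $(x,w)$ and $(x',w')$ are adjacent if, possibly after interchanging them, the letters following $\sigma$ in $w$ and $w'$ have the form $(U,U',0)$ and $(U,U',1)$, where
\[
x\in U,\qquad x'\in U',\qquad\nu(C(U,U'))>1-\delta_\sigma.
\]
There are no other edges. This graph is open.

Consider a clique, and a node $\sigma$ at which two of its members split. All members that extend $\sigma$ have the same pair $(U_\sigma,U_\sigma')$ in their next letter, since each of them splits at $\sigma$ from one of the given two. As $\sum_\sigma\delta_\sigma<1$, some $\omega$ belongs to $C(U_\sigma,U_\sigma')$ for all such $\sigma$. Then $(x,x',\omega)\in O$ for all distinct members $(x,w)$ and $(x',w')$ of the clique, and in particular $x\ne x'$. By hypothesis, the clique is countable.

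By $\OCA$, the space $\cX\times\Sigma^\N$ is a union of independent sets $\cY_k$, for $k\in\N$. Let $\cX_{k,\sigma}$ be the set of $x$ such that $\{w:(x,w)\in\cY_k\}$ is dense among the sequences extending $\sigma$. By the Baire category theorem these countably many sets cover $\cX$.

Suppose that $x,x'\in\cX_{k,\sigma}$ and $\nu\{\omega:(x,x',\omega)\in O\}>1-\delta_\sigma$. This set of $\omega$ is the increasing union of the sets $C(U,U')$ as $U$ and $U'$ shrink to $x$ and $x'$. So $\nu(C(U,U'))>1-\delta_\sigma$ for some basic $U\ni x$ and $U'\ni x'$. By density there are $w$ extending $\sigma^\frown(U,U',0)$ and $w'$ extending $\sigma^\frown(U,U',1)$ with $(x,w),(x',w')\in\cY_k$. These points are adjacent, a contradiction. Thus the sets $\cX_{k,\sigma}$ and the numbers $\delta_\sigma$ are as required.
\end{proof}

Call $\cH\subseteq\cP(Y)$ \emph{large} if, for every sequence of disjoint nonempty finite subsets of $Y$, some member of $\cH$ includes infinitely many of its terms. For hereditary families this is the familiar combinatorial form of being nonmeager.

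\begin{lemma}\label{L:large}
\begin{enumerate}
\item If $\bigcup_n\cH_n$ is large, then some $\cH_n$ is large.
\item If $\cH$ is large, then there is a finite $Z\subseteq Y$ such that every finite subset of $Y\setminus Z$ is included in a member of $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that each $\cH_n$ fails to be large, and fix a witnessing sequence for each. Choose disjoint finite sets $Z_j$ such that $Z_j$ includes a term of the $n$th sequence for every $n\le j$. No member of $\bigcup_n\cH_n$ includes infinitely many $Z_j$.

(2) Otherwise we could recursively choose disjoint finite sets, none of which is included in a member of $\cH$.
\end{proof}

For the rest of the section assume $\OCA$. Fix admissible algebras $A$ and $B$ on $X$ and $Y$, an isomorphism $\Lambda\colon A/\cK\to B/\cK$, and $\eps>0$. Let $\Theta$ be the restriction of $\Lambda\circ\pi$ to $\ell_\infty(X)$, and let $\cX$ be the set of all thin lifts of $\Theta$ on subsets of $X$. For $\cY\subseteq\cX$ put
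\[
\cH(\cY)=\{R\subseteq Y:\|(1-\Phi(1))\chi_R\|\le\eps\text{ for some }\Phi\in\cY\}.
\]

\begin{lemma}\label{L:cover}
The family $\cH(\cX)$ is large.
\end{lemma}

\begin{proof}
Let $Y_k$ be disjoint nonempty finite subsets of $Y$. By Proposition~\ref{P:local}, after passing to a subsequence, $\Lambda^{-1}\circ\pi$ has a lift $\Psi$ on $\bigcup_kY_k$. The projections $\Psi(\chi_{Y_k})$ have finite rank and tend strongly to $0$. After passing to a further subsequence, we find disjoint nonempty finite $I_k\subseteq X$ with $\|\chi_{X\setminus I_k}\Psi(\chi_{Y_k})\|\le2^{-k}$.

Proposition~\ref{P:local} and Lemma~\ref{L:rank} give an infinite $L$ and a thin lift $\Phi$ of $\Theta$ on $S=\bigcup_{k\in L}I_k$. Let $R=\bigcup_{k\in L}Y_k$. The operator
\[
\chi_{X\setminus S}\Psi(\chi_R)=\sum_{k\in L}\chi_{X\setminus S}\Psi(\chi_{Y_k})
\]
is compact, because the series converges in norm. Applying $\Lambda$ shows that $(1-\Phi(1))\chi_R$ is compact. Removing finitely many $Y_k$ from $R$ makes its norm at most $\eps$.
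\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lift}]
By Proposition~\ref{P:average} and Corollary~\ref{C:spatial}, and since $\eps$ is arbitrary, it suffices to show that $X$ is $10\eps$-definable.

Identify $\Phi\in\cX$ with the continuous function $T\mapsto\Phi(\chi_T)$ from $\cP(X)$ to $\Ball$, where $\Ball$ has the strong topology. The topology of uniform convergence makes $\cX$ separable and metrizable, and makes evaluation jointly continuous. Define
\[
\ell_{\Phi,\Phi'}(T)=\|\Phi(\chi_T)\Phi'(1)-\Phi(1)\Phi'(\chi_T)\|.
\]
With $w=\Phi(1)\Phi'(1)$ and $h_T=1-2\chi_T$ we have $2\ell_{\Phi,\Phi'}(T)=\|\Phi(h_T)w-w\Phi'(h_T)\|$. Since $h_{T\sd T'}=h_Th_{T'}$, this implies
\begin{equation}\label{E:subadd}
\ell_{\Phi,\Phi'}(T\sd T')\le\ell_{\Phi,\Phi'}(T)+\ell_{\Phi,\Phi'}(T').
\end{equation}

The set of $(\Phi,\Phi',T)$ with $\ell_{\Phi,\Phi'}(T)>\eps$ is open, and for each fixed $T$ it defines a graph on $\cX$. As $\Phi(\chi_T)\equiv\Phi(1)P_T$ for all $\Phi\in\cX$, Lemma~\ref{L:clique} shows that this graph has no uncountable clique. By Lemmas~\ref{L:random}, \ref{L:large}(1) and~\ref{L:cover}, there are $\cY\subseteq\cX$ and $\delta>0$ such that $\cH(\cY)$ is large and
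\begin{equation}\label{E:delta}
\mu\{T:\ell_{\Phi,\Phi'}(T)\le\eps\}\ge\delta\quad\text{for all }\Phi,\Phi'\in\cY.
\end{equation}

By Lemma~\ref{L:large}(2) there are finite sets $F_j$ increasing to a cofinite subset of $Y$, and $\Phi_j\in\cY$, such that $\|(1-\Phi_j(1))\chi_{F_j}\|\le\eps$. Pass to a subsequence along which $\Phi_j(1)\to p_\infty$ and $\Phi_j(e_{xx})\to a_x$ weakly, for all $x\in X$. Then
\begin{equation}\label{E:pinfty}
\|1-p_\infty\|_e\le\eps.
\end{equation}
Each $a_x$ is positive, and has trace at most $1$ because the $\Phi_j$ are thin. In particular $a_x$ is compact. Also $\sum_xa_x\le1$. So $F(T)=\sum_{x\in T}a_x$ defines a strongly continuous function $F\colon\cP(X)\to\Ball$.

\begin{claim}\label{Cl:D}
Fix $\Phi\in\cY$, and let $D(T)=\Phi(\chi_T)p_\infty-\Phi(1)F(T)$. Then $\|D(T)\|_e\le2\eps$ for all $T\subseteq X$.
\end{claim}

\begin{proof}
The function $D$ is strongly continuous, additive on disjoint sets, and compact-valued on finite sets. If $\|D(T)\|_e>2\eps$, there are therefore disjoint finite sets $\alpha_i\subseteq T$ with $\|D(\alpha_i)\|>2\eps$. Since $D(\alpha_k)\to0$ strongly, we may pass to a subsequence such that $\|D(\alpha_i\cup\alpha_k)\|>2\eps$ for all $i<k$.

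Fix an integer $m>1/\delta$. For finite $\alpha$, the operator $D(\alpha)$ is the weak limit of $\Phi(\chi_\alpha)\Phi_j(1)-\Phi(1)\Phi_j(\chi_\alpha)$. Hence for a sufficiently large $j$,
\[
\ell_{\Phi,\Phi_j}(\alpha_i\sd\alpha_k)>2\eps\quad\text{for }1\le i<k\le m.
\]
By \eqref{E:subadd}, the translates of $\{T':\ell_{\Phi,\Phi_j}(T')\le\eps\}$ by $\alpha_1,\dots,\alpha_m$ are pairwise disjoint. By \eqref{E:delta}, each has measure at least $\delta$. This is impossible.
\end{proof}

Fix $T\subseteq X$ and let $c=p_\infty P_T-F(T)$, so $\|c\|\le2$. For $\Phi\in\cY$ we have $c\Phi(1)\equiv D(T)^*$, and so $\|c\Phi(1)\|_e\le2\eps$ by Claim~\ref{Cl:D}. It follows that $\|c\chi_R\|_e\le4\eps$ for every $R\in\cH(\cY)$. If $\|c\|_e>t>4\eps$, then there are disjoint finite $Y_k\subseteq Y$ with $\|c\chi_{Y_k}\|>t$. Some $R\in\cH(\cY)$ includes infinitely many of them, and then $\|c\chi_R\|_e\ge t$, a contradiction. Thus $\|c\|_e\le4\eps$, and \eqref{E:pinfty} gives
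\[
\|P_T-F(T)\|_e\le5\eps\quad\text{for all }T\subseteq X.
\]
The Borel set $\{(T,b):\|b-F(T)\|_e\le5\eps\}$ now shows that $X$ is $10\eps$-definable.
\end{proof}

\section{From lifts to bijective coarse equivalence}\label{S:geom}

We now work in ZFC, with arbitrary countable metric spaces $X$ and $Y$. In particular, balls may be infinite.

\subsection{Finding the bijection}

\begin{proposition}\label{P:geom}
Let $V\colon\ell_2(X)\to\ell_2(Y)$ be a unitary. Suppose that $VvV^*$ is quasi-local for every partial translation $v$ of $X$, and $V^*wV$ is quasi-local for every partial translation $w$ of $Y$. Then $X$ and $Y$ are bijectively coarsely equivalent.
\end{proposition}

The proof combines three ideas from earlier work. They are the Baire category argument of \cite{BF}, averaging over random diagonal unitaries as in \cite{MV1,Zh}, and the use of Hall's theorem in \cite{WW}. We start with the first.

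\begin{lemma}\label{L:uniform}
Let $V$ be as in Proposition~\ref{P:geom}. For all $r\ge0$ and $\eps>0$ there is $t$ such that $VvV^*$ is $(\eps,t)$-quasi-local for every partial translation $v$ of propagation at most $r$.
\end{lemma}

\begin{proof}
The partial translations of propagation at most $r$ form a weakly compact set $\cT_r$. It is covered by the closed sets
\[
\{v\in\cT_r:VvV^*\text{ is }(\eps/2,t)\text{-quasi-local}\},\qquad t\in\N.
\]
One of them has nonempty interior. So there are a nonempty finite $Z\subseteq X$ and $v_0=\chi_Zv_0\chi_Z\in\cT_r$ such that this set contains every $v\in\cT_r$ with $\chi_Zv\chi_Z=v_0$. If $v\in\cT_r$ is supported in $(X\setminus Z)^2$, then the set contains both $v_0$ and $v+v_0$. This proves the following.
\begin{itemize}
\item[$(*)$] For all $r$ and $\eps$ there are $t$ and a nonempty finite $Z$ such that $VvV^*$ is $(\eps,t)$-quasi-local for all $v\in\cT_r$ supported in $(X\setminus Z)^2$.
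\end{itemize}

We claim that for every bounded $\Omega\subseteq X$ and $\gamma>0$ there is a bounded $K\subseteq Y$ with $\|\chi_{Y\setminus K}V\delta_x\|\le\gamma$ for all $x\in\Omega$. This is clear if $\Omega$ is finite. Otherwise apply $(*)$ to $\diam\Omega$ and $\gamma/2$. Fix $x_0\in\Omega\setminus Z$ and a finite $F$ with $\|\chi_FV\delta_{x_0}\|\ge1/2$. For $x\in\Omega\setminus Z$,
\[
\|\chi_{Y\setminus N_t(F)}V\delta_x\|\,\|\chi_FV\delta_{x_0}\|=\|\chi_{Y\setminus N_t(F)}Ve_{xx_0}V^*\chi_F\|\le\gamma/2.
\]
Adding a finite set to $N_t(F)$ takes care of $\Omega\cap Z$ and proves the claim.

Now take $Z$ and $t$ from $(*)$ for $r$ and $\eps/2$. Take $K$ from the claim for $\Omega=N_r(Z)$ and $\gamma=\eps/(4|Z|)$. Of any two $(\diam K)$-separated sets, one misses $K$. Hence $Ve_{xx'}V^*$ is $(\gamma,\diam K)$-quasi-local for all $x,x'\in\Omega$. Each $v\in\cT_r$ is the sum of at most $2|Z|$ such matrix units and an element of $\cT_r$ supported in $(X\setminus Z)^2$. So $\max(t,\diam K)$ is as required.
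\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:geom}]
The hypothesis is symmetric in $V$ and $V^*$. Let $\xi_x=V\delta_x$ and $\eta_y=V^*\delta_y$, and let $h_T=1-2\chi_T$. By Lemma~\ref{L:uniform}, fix $s$ such that $Vh_TV^*$ and $V^*h_RV$ are $(1/4,s)$-quasi-local for all $T\subseteq X$ and $R\subseteq Y$. Orthogonality of the coordinate signs gives, for $\zeta\in\ell_2(X)$ and $F\subseteq Y$,
\begin{equation}\label{E:signs}
\int\|\chi_FVh_T\zeta\|^2\,d\mu(T)=\sum_x|\zeta(x)|^2\|\chi_F\xi_x\|^2.
\end{equation}
Take $\zeta=\eta_y$ and $F=Y\setminus N_s(y)$, and then argue symmetrically. We obtain
\begin{align}
\sum_x|\eta_y(x)|^2\|\chi_{Y\setminus N_s(y)}\xi_x\|^2&\le\tfrac1{16}\quad\text{for all }y,\label{E:row}\\
\sum_y|\xi_x(y)|^2\|\chi_{X\setminus N_s(x)}\eta_y\|^2&\le\tfrac1{16}\quad\text{for all }x.\label{E:col}
\end{align}
By \eqref{E:col}, for each $x$ we can choose $f(x)\in Y$ with
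\begin{equation}\label{E:f}
\|\chi_{N_s(x)}\eta_{f(x)}\|^2\ge\tfrac{15}{16}.
\end{equation}
Then \eqref{E:row}, with $y=f(x)$, gives $x^*\in N_s(x)$ with $\|\chi_{Y\setminus N_s(f(x))}\xi_{x^*}\|^2\le1/15$. In particular, $\|\chi_{N_s(f(x))}\xi_{x^*}\|\ge1/2$. Define $g\colon Y\to X$ symmetrically.

\begin{claim}\label{Cl:conc}
For all $r\ge0$ and $\eps>0$ there is $t$ such that $\|\chi_{Y\setminus N_t(f(x))}\xi_z\|\le\eps$ whenever $d(x,z)\le r$. Moreover, $f$ and $g$ are coarse, and both composites are close to the identity.
\end{claim}

\begin{proof}
Take $t_0$ from Lemma~\ref{L:uniform} for $r+s$ and $\eps/2$, and let $t=s+t_0$. If $d(x,z)\le r$, then $Ve_{zx^*}V^*$ is $(\eps/2,t_0)$-quasi-local. Hence
\[
\|\chi_{Y\setminus N_t(f(x))}\xi_z\|\,\|\chi_{N_s(f(x))}\xi_{x^*}\|\le\eps/2,
\]
which proves the first assertion.

With $\eps=1/2$, each of $N_t(f(x))$ and $N_t(f(z))$ carries at least $3/4$ of the squared norm of $\xi_z$. These balls must meet, so $d(f(x),f(z))\le2t$. Thus $f$ is coarse. By symmetry $g$ is coarse, and there is $t'$ with $\|\chi_{N_{t'}(g(y))}\eta_y\|^2\ge3/4$ for all $y$. Comparing this with \eqref{E:f} gives $d(x,g(f(x)))\le s+t'$. The other composite is treated symmetrically.
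\end{proof}

\begin{claim}\label{Cl:Hall}
There is $\rho$ such that $|N_\rho(f[E])|\ge|E|$ for all finite $E\subseteq X$.
\end{claim}

\begin{proof}
Take $t$ from Claim~\ref{Cl:conc} for $r=0$ and $\eps=1/4$, and let $\rho=s+t$. Let $\zeta\in\ell_2(E)$ be a unit vector and $F=N_t(f[E])$. By \eqref{E:signs}, there is $T$ with $\|\chi_{Y\setminus F}Vh_T\zeta\|\le1/4$. Since $V\zeta=(Vh_TV^*)(Vh_T\zeta)$,
\[
\|\chi_{Y\setminus N_s(F)}V\zeta\|\le\|\chi_{Y\setminus N_s(F)}Vh_TV^*\chi_F\|+\tfrac14\le\tfrac12.
\]
As $N_s(F)\subseteq N_\rho(f[E])$, the operator $\chi_{N_\rho(f[E])}V$ is injective on $\ell_2(E)$. Now compare dimensions.
\end{proof}

Let $X_0$ be the set of $x$ for which $N_\rho(f(x))$ is finite. Hall's marriage theorem holds for arbitrary families of finite sets \cite{Ha}. By Claim~\ref{Cl:Hall} it gives an injection $f_0\colon X_0\to Y$ with $f_0(x)\in N_\rho(f(x))$.

Since $X$ is countable, we can choose pairwise distinct points $y_{x,n}\in N_\rho(f(x))$, for $x\in X\setminus X_0$ and $n\in\N$. Let $\sigma\colon Y\to Y$ send $y_{x,n}$ to $y_{x,n+1}$ and fix all other points. It is injective, moves points by at most $2\rho$, and omits every $y_{x,0}$ from its range. Define $f_1(x)=\sigma(f_0(x))$ for $x\in X_0$, and $f_1(x)=y_{x,0}$ otherwise. Then $f_1$ is an injection close to $f$. Symmetrically, there is an injection $g_1$ close to $g$.

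The proof of the Cantor--Schr\"oder--Bernstein theorem gives a bijection $k\colon X\to Y$ such that, for each $x$, either $k(x)=f_1(x)$ or $g_1(k(x))=x$. By Claim~\ref{Cl:conc}, the map $k$ is close to $f$ and $k^{-1}$ is close to $g$. Hence both are coarse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:algebra}]
A bijective coarse equivalence gives a permutation unitary which conjugates $\cstu(X)$ onto $\cstu(Y)$. Conversely, the compact operators form the least nonzero closed ideal of a uniform Roe algebra. So any isomorphism $\cstu(X)\to\cstu(Y)$ preserves them and is implemented by a unitary. Proposition~\ref{P:geom} applies to this unitary.
\end{proof}

\subsection{Passing from the corona to the unitary}
A unitary that implements an isomorphism of coronas on the diagonal need not implement it elsewhere. The next two lemmas show that it satisfies the hypothesis of Proposition~\ref{P:geom} nonetheless.

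\begin{lemma}\label{L:twist}
Let $A\supseteq\cstu(X)$ be admissible, and let $\alpha\colon A/\cK\to\cQ(\ell_2(X))$ be a $^*$-homomorphism fixing $\ell_\infty(X)/c_0(X)$ pointwise. For every partial translation $v$ there is $u\in\ell_\infty(X)/c_0(X)$ such that $\alpha(\pi(v))=\pi(v)u$ and $\alpha(\pi(v)u^*)=\pi(v)$.
\end{lemma}

\begin{proof}
Write $\dot v=\pi(v)$ and let $u=\dot v^*\alpha(\dot v)$. Since $\alpha$ fixes $\dot v\dot v^*$, we have $\alpha(\dot v)=\dot v\dot v^*\alpha(\dot v)=\dot vu$. For $f\in\ell_\infty(X)/c_0(X)$, the element $\dot vf\dot v^*$ is diagonal and $\dot vf=(\dot vf\dot v^*)\dot v$. Applying $\alpha$ and multiplying on the left by $\dot v^*$ gives $uf=fu$. By the Johnson--Parrott theorem, $u$ is diagonal. Finally $uu^*=u^*u=\alpha(\dot v^*\dot v)=\dot v^*\dot v$, and so $\alpha(\dot vu^*)=\dot vuu^*=\dot v$.
\end{proof}

\begin{lemma}\label{L:essential}
Let $c\in\cB(\ell_2(X))$. Suppose that for every $\eps>0$ there is $r$ such that $\|\chi_Ec\chi_{E'}\|_e\le\eps$ for all $r$-separated $E$ and $E'$. Then $c$ is quasi-local.
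\end{lemma}

\begin{proof}
Fix $\eps$ and a corresponding $r$. The $r$-separated pairs form a compact set $\cS\subseteq\cP(X)^2$. It is covered by the closed sets
\[
\cS_Z=\{(E,E')\in\cS:\|\chi_{E\setminus Z}c\chi_{E'\setminus Z}\|\le2\eps\},\qquad Z\text{ finite},
\]
which increase with $Z$. By the Baire category theorem there are a nonempty finite $Z$ and a pair $(E_0,E_0')\in\cS$ of subsets of $Z$ such that $\cS_Z$ contains every pair in $\cS$ whose trace on $Z$ is $(E_0,E_0')$.

Let $\Omega=N_r(Z)$. If $(E,E')\in\cS$ and both sets miss $\Omega$, then $(E\cup E_0,E'\cup E_0')\in\cS_Z$. So $\|\chi_Ec\chi_{E'}\|\le2\eps$ in this case.

The sets $\Omega$ and $X\setminus N_r(\Omega)$ are $r$-separated, and $\chi_{X\setminus N_t(\Omega)}\to0$ strongly as $t\to\infty$. Hence for some $t\ge r$,
\[
\|\chi_\Omega c\chi_{X\setminus N_t(\Omega)}\|\le2\eps\quad\text{and}\quad\|\chi_{X\setminus N_t(\Omega)}c\chi_\Omega\|\le2\eps.
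\]
Suppose that $E$ and $E'$ are $(t+\diam\Omega)$-separated. If one of them meets $\Omega$, then the other misses $N_t(\Omega)$. Splitting the former into its parts inside and outside $\Omega$ gives $\|\chi_Ec\chi_{E'}\|\le4\eps$. Thus $c$ is $(4\eps,t+\diam\Omega)$-quasi-local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ZFC}]
Let $\Lambda$ be the given isomorphism. By Corollary~\ref{C:spatial} it is spatial on the diagonal, as witnessed by some $V\colon\ell_2(X')\to\ell_2(Y')$. Compressing $A$ and $B$ to $\ell_2(X')$ and $\ell_2(Y')$ changes neither the quotients nor the hypotheses. So we may assume that $X'=X$ and $Y'=Y$.

The map $\alpha=\Ad\pi(V^*)\circ\Lambda$ fixes the diagonal pointwise, and its range is $\pi[V^*BV]$. By Lemma~\ref{L:twist}, this range contains $\pi(v)$ for every partial translation $v$ of $X$. Hence $VvV^*$ belongs to $B$ and is quasi-local.

Conversely, let $b\in B$, and choose $a\in A$ with $\pi(V^*bV)=\alpha(\pi(a))$. For all $E,E'\subseteq X$,
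\[
\|\chi_EV^*bV\chi_{E'}\|_e=\|\alpha(\pi(\chi_Ea\chi_{E'}))\|\le\|\chi_Ea\chi_{E'}\|.
\]
Since $a$ is quasi-local, so is $V^*bV$, by Lemma~\ref{L:essential}. This holds in particular when $b$ is a partial translation of $Y$. Now apply Proposition~\ref{P:geom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorems~\ref{T:lift} and~\ref{T:ZFC}, each of (1) and (2) implies (3). Conversely, a bijective coarse equivalence $X'\to Y'$ gives a permutation unitary which conjugates $\cstu(X')$ onto $\cstu(Y')$ and $\cstql(X')$ onto $\cstql(Y')$. Removing finitely many points does not change the coronas, so (1) and (2) follow. It also does not change the coarse equivalence class of an infinite space, which gives the last assertion.
\end{proof}

\section{Isomorphisms that do not lift}\label{S:nonlift}

\begin{proof}[Proof of Theorem~\ref{T:structure}]
(1) Define $V$ and $\alpha$ as in the proof of Theorem~\ref{T:ZFC}, again replacing $X$ and $Y$ by $X'$ and $Y'$. Since $X$ is u.l.f., every operator of finite propagation is a finite sum of products of a partial translation and a diagonal operator. Lemma~\ref{L:twist} therefore shows that the range of $\alpha$ is exactly $\roeq(X)$. This range is also $\pi[V^*\cstu(Y)V]$, so $V^*\cstu(Y)V=\cstu(X)$. Take $\Lambda_0=\Ad\pi(V)$.

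(2) Let $\mathbf e_1,\mathbf e_2$ be the standard generators of $\Z^2$, and let $u_j\delta_x=\delta_{x+\mathbf e_j}$. Since $\Z^2$ is amenable, $\cstu(\Z^2)$ is the full crossed product $\ell_\infty(\Z^2)\rtimes\Z^2$, and its ideal of compact operators is $c_0(\Z^2)\rtimes\Z^2$. Thus
\[
\roeq(\Z^2)=\big(\ell_\infty(\Z^2)/c_0(\Z^2)\big)\rtimes\Z^2.
\]
Let $\varphi(x)=|x|^{1/2}$, where $|x|$ is the Euclidean norm, and let $f=e^{i\varphi}$. As $\varphi(x+\mathbf e_1)-\varphi(x)\to0$ at infinity, $\pi(f)$ commutes with $\pi(u_1)$. So $\pi(u_1)$ and $\pi(u_2f)$ are commuting unitaries which implement the translation action on the diagonal. By the universal property, there is an endomorphism $\alpha$ which fixes the diagonal and $\pi(u_1)$, and sends $\pi(u_2)$ to $\pi(u_2f)$. Replacing $f$ by $\bar f$ gives its inverse.

Suppose that $\alpha$ lifts to an isomorphism $\cstu(X')\to\cstu(Y')$. That isomorphism is implemented by a unitary $V\colon\ell_2(X')\to\ell_2(Y')$, and $\pi(V)$ commutes with the diagonal. By the Johnson--Parrott theorem, $V\equiv w$ for a function $w\colon\Z^2\to\mathbb T$. From $wu_1\bar w\equiv u_1$ and $wu_2\bar w\equiv u_2f$ we obtain real functions $\theta_1,\theta_2\in c_0(\Z^2)$ with
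\[
w(x+\mathbf e_1)=e^{i\theta_1(x)}w(x)\quad\text{and}\quad w(x+\mathbf e_2)=e^{i(\varphi(x)+\theta_2(x))}w(x).
\]
Computing $w(x+\mathbf e_1+\mathbf e_2)$ in two ways shows that
\[
\theta_1(x)-\theta_1(x+\mathbf e_2)+\theta_2(x+\mathbf e_1)-\theta_2(x)+\varphi(x+\mathbf e_1)-\varphi(x)\in2\pi\Z.
\]
This expression tends to $0$, so it vanishes outside a finite set. Sum it over the square $[m,2m)\times[0,m)$, for large $m$. The terms involving $\theta_1$ and $\theta_2$ telescope to $o(m)$. The remaining terms add up to
\[
\sum_{n=0}^{m-1}\big(\varphi(2m,n)-\varphi(m,n)\big)\ge(2^{1/2}-2^{1/4})\,m^{3/2}.
\]
The total cannot be $0$, a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{T:main} applies to reduced products of matrix algebras. Let $X_g$ be a disjoint union of finite sets of sizes $g(n)\ge1$, each of diameter at most $1$, whose mutual distances tend to infinity. Then $\roeq(X_g)\cong\prod_nM_{g(n)}/\bigoplus_nM_{g(n)}$ (see \cite[\S8]{BFV}). A bijective coarse equivalence between cofinite subsets of $X_g$ and $X_{g'}$ maps all but finitely many pieces onto pieces. So under $\OCA$ alone, two such reduced products are isomorphic exactly when $g$ and $g'$ agree up to a bijection between cofinite subsets of $\N$. In particular, Martin's Axiom can be dropped from \cite[Theorem~8.1]{BFV}.

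Theorem~\ref{T:lift} uses no metric, and the proof of Theorem~\ref{T:structure}(1) works without change for countable connected u.l.f.\ coarse spaces. Zhang \cite{Zh} proved that u.l.f.\ coarse spaces with isomorphic uniform Roe algebras are bijectively coarsely equivalent. Hence the equivalence of (1) and (3) in Theorem~\ref{T:main} also holds for these spaces, whether or not they are metrizable.

We do not know whether Theorem~\ref{T:structure}(1) holds without uniform local finiteness. The rigidity problem for coronas of non-uniform Roe algebras \cite[Problem~9.1]{BFV} is not covered by Theorem~\ref{T:lift}, since those algebras are not admissible.

\end{document}
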